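\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}

\title[Chaos at the folded saddle-node]{Chaos at the folded saddle-node: Horseshoes, period-doubling cascades and strange attractors in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the folded saddle-node of type II in $\R^3$ creates chaos locally, without a global return mechanism, whenever its singular strong canard cycles lie (nondegenerately) on the folded node side of the bifurcation. This is a sign condition on one explicit coefficient. For every value of the unfolding parameter in a range $C_0\epsilon\le\mu\le\mu_0$, there is a topological horseshoe on at least $\mu^{-1/2}$ symbols, and every small singular canard cycle is a limit of such horseshoes. In a window of width $\cO(\epsilon)$ at $\mu\asymp\epsilon\log(1/\epsilon)$, the return map converges to the universal area-preserving family $(u,v)\mapsto(v,2v-u-\log v-B)$. If a second coefficient is nonzero, then for all $0<\epsilon\ll1$ the canard cycle undergoes an infinite period-doubling cascade in this window, and H\'enon-like strange attractors (or repellers) occur for a set of parameters of positive measure. The results apply to the Koper model.
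\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the recurrent dynamics of slow-fast systems in $\R^3$ with two slow variables and a folded critical manifold. Away from the fold, Fenichel's theory reduces such systems to planar flows. On the fold there are isolated folded singularities, through which orbits known as canards pass from the attracting sheet to the repelling one \cite{SW}. When an equilibrium crosses the fold, a folded saddle turns into a folded node. This is the folded saddle-node of type II \cite{KW}, and for $\epsilon>0$ it is accompanied by a singular Hopf bifurcation \cite{Br,Gu}. It is a standard route from rest to mixed-mode oscillations in models of neurons and chemical reactions \cite{De}.

For analytic systems, Kristiansen \cite{Kr} proved that the Hopf cycles continue to canard cycles of size $\cO(1)$. Unlike the cycles of the planar canard explosion \cite{KS}, they grow at a regular rate, and he named the phenomenon the dud canard.

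Computations show that much more happens along this branch. Guckenheimer \cite{Gu} and Guckenheimer and Meerkamp \cite{GM} found period doublings in a normal form. In a FitzHugh--Nagumo-like model, Zaks \cite{Za} found a whole cascade which, for small $\epsilon$, follows the Feigenbaum constant of \emph{conservative} systems. A rigorous description of these doublings is left as an open problem in \cite[Sections 1 and 5]{Kr}, where it is pointed out that they must be tied to a heteroclinic cycle on the blowup sphere.

The proofs of chaos that we know for this class of systems use global structure. Haiduc's horseshoe \cite{Ha} and the attractors of Guckenheimer, Wechselberger and Young \cite{GWY} come from the returns of relaxation oscillations. The chaotic canards of \cite{PPZ} are assembled from several distinct singular cycles. Here we show that the folded saddle-node produces chaos by itself, under conditions that can be read off from the Taylor expansion at one point. We also prove that the cascade exists and identify the conservative system behind it.

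\subsection{Setting}

Following \cite{KW,Kr}, we work with the normal form
\begin{equation}\label{fast}
\begin{aligned}
\dot x&=\epsilon\,(y-(\mu+1)z+F),\\
\dot y&=\epsilon\,(\tfrac12\mu+G),\\
\dot z&=x+z^2+zH,
\end{aligned}
\end{equation}
where $F,G,H$ are $C^\infty$ functions of $(x,y,z,\epsilon,\mu)$ with
\[
F=\cO(x,\epsilon,(|y|+|z|)^2),\qquad G=\cO(x,y,z,\epsilon),\qquad H=\cO(xz,xy,z^2,\epsilon).
\]
The critical manifold $S$ is a graph $x=-z^2(1+\cO(z))$, with attracting sheet $S_a$ in $z<0$ and repelling sheet $S_r$ in $z>0$. At the origin, the desingularized reduced problem has eigenvalues $-1$ and $-\mu$, with eigendirections $y=\mu z$ and $y=z$. The origin is thus a folded node for small $\mu>0$ and a folded saddle for $\mu<0$. Its strong stable manifold $\gamma_0(\mu)$ is the singular strong canard.

With all derivatives taken at $\mathbf 0$, put
\[
a_1=G_y,\quad a_2=G_z,\quad a_3=G_x-\tfrac12G_{zz},\quad a_4=F_x-\tfrac12F_{zz},\quad a_5=\tfrac12H_{zz},
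\]
and
\begin{equation}\label{coeff}
\lambda=a_1+a_2,\qquad \beta=a_3+a_2(a_4-\lambda),\qquad \kappa=2(a_2-a_4)+3a_5.
\end{equation}
The usual nondegeneracy condition is $\lambda\ne0$. It gives a Hopf bifurcation at $\mu=\cO(\epsilon)$, but our proofs do not need it. The meaning of $\beta$ is given by the following refinement of \cite[Lemma 1.2]{Kr}.

\begin{lemma}\label{singular}
For small $h>0$ and small $|\mu|$, the two points of $\gamma_0(\mu)$ with $x=-h^2$ lie on the same fast fiber if and only if $\mu=\overline\mu_0(h)$, where $\overline\mu_0$ is smooth and
\[
\overline\mu_0(h)=\tfrac23\beta h^2+\cO(h^4).
\]
\end{lemma}

The proof is in Section~\ref{sec:normal}. We write $\Gamma_{0,h}$ for the resulting singular cycle, made of a segment of $\gamma_0(\overline\mu_0(h))$ and a fast jump. For $\beta>0$ these cycles pass through a folded node.

\subsection{Main results}

Our first result gives chaos for all parameter values from the scale of the Hopf bifurcation up to a bound independent of $\epsilon$.

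\begin{thm}\label{horseshoe}
Suppose that $\beta>0$ and let $\mathcal U$ be a neighborhood of the origin. There exist $C_0,\mu_0>0$ such that for all $\epsilon>0$ and $\mu$ with
\[
C_0\epsilon\le\mu\le\mu_0,
\]
system \eqref{fast} has a compact invariant set $\Lambda_{\epsilon,\mu}\subset\mathcal U$ with the following properties.
\begin{enumerate}
\item The flow on $\Lambda_{\epsilon,\mu}$ is a suspension of a homeomorphism that is semiconjugate onto the full shift on $N\ge\mu^{-1/2}$ symbols. The symbols are consecutive integers and count the oscillations between successive canard excursions.
\item $\mathcal U$ contains a hyperbolic horseshoe, and hence infinitely many periodic orbits.
\item For each fixed small $h>0$, we have $\Lambda_{\epsilon,\overline\mu_0(h)}\to\Gamma_{0,h}$ in the Hausdorff distance as $\epsilon\to0$.
\end{enumerate}
\end{thm}

Every mixed-mode signature over this alphabet is therefore realized inside $\mathcal U$.

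Next, define the area-preserving maps
\begin{equation}\label{limitmap}
\cL_B(u,v)=(v,f_B(v)-u),\qquad f_B(v)=2v-\log v-B,\qquad v>0.
\end{equation}

\begin{thm}\label{limit}
Suppose that $\beta>0$. Fix $k\in\mathbb N$ and a compact set $\Omega$ of points $(u,v,B)$ with $v>0$, and put $\ell=\log(1/\epsilon)$. There is a function $\mu_*(\epsilon)=(\frac13\beta+o(1))\epsilon\ell$ such that the following holds for $0<\epsilon\ll1$ and
\begin{equation}\label{window}
\mu=\mu_*(\epsilon)+\tfrac13\beta\epsilon B.
\end{equation}
The section $\{z=0,\,x>0\}$ has local coordinates $(u,v)$, of class $C^k$ jointly with $B$, in which the first return map is defined on $\Omega$ and has the form
\[
P_B(u,v)=(v,\Psi(u,v,B)),\qquad \|\Psi-(f_B(v)-u)\|_{C^k(\Omega)}\to0\quad\text{as }\epsilon\to0.
\]
For an $n$-periodic orbit of $P_B$ in $\Omega$, the product of the multipliers is
\begin{equation}\label{dissipation}
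\exp\Big(n\big(\tfrac{\sqrt2}{3}\kappa+o(1)\big)\sqrt\epsilon\,\ell^{3/2}\Big),
\end{equation}
where $o(1)$ is uniform in $n$ and in the orbit.
\end{thm}

For the last theorem we take $k=4$ and $\Omega$ sufficiently large. A \emph{doubling point} of period $n$ is a pair $(B,\xi)$ such that $\xi$ has minimal period $n$ and a multiplier $-1$, and $(B,\xi)$ is a limit of pairs of minimal period $2n$.

\begin{thm}\label{cascade}
Suppose that $\beta>0$ and $\kappa<0$. For all $0<\epsilon\ll1$, the following holds in the window $0\le B\le3$.
\begin{enumerate}
\item $P_B$ has a branch of fixed points near $(e^{-B},e^{-B})$. They are sinks for $B<B_1(\epsilon)$ and saddles with negative multipliers for $B>B_1(\epsilon)$, where $B_1(\epsilon)\to\log4$.
\item This branch undergoes an infinite period-doubling cascade. That is, it lies in compact connected sets $\mathcal C_1\subset\mathcal C_2\subset\cdots$, where $\mathcal C_n$ consists of pairs $(B,\xi)$ with $P_B^{2^n}(\xi)=\xi$. Each $\mathcal C_n$ contains a doubling point of period $2^{n-1}$ and a sink of minimal period $2^n$. The minimal period is locally constant on $\mathcal C_n$ away from doubling points.
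\item A periodic saddle has a quadratic homoclinic tangency, which unfolds generically, at a value $B_T(\epsilon)\to1+\log2$. Every neighborhood of $B_T(\epsilon)$ contains a set of positive Lebesgue measure for which $P_B$ has a H\'enon-like strange attractor. It also contains an interval in which a residual set of parameters gives infinitely many sinks.
\end{enumerate}
If $\beta>0$ and $\kappa>0$, the same holds in reverse time.
\end{thm}

\begin{corollary}\label{koper}
Fix $k_0<0$ and $\epsilon_2>0$ in the Koper model \cite{Ko}
\[
\epsilon_1\dot X=k_0Y-X^3+3X-\lambda_0,\qquad \dot Y=X-2Y+Z,\qquad \dot Z=\epsilon_2(Y-Z).
\]
There are $C,c>0$ such that the model has a hyperbolic horseshoe whenever $0<C\epsilon_1\le\lambda_0-k_0-2\le c$. If $k_0<-12$, then for all $0<\epsilon_1\ll1$ it has the cascade and the strange attractors of Theorem~\ref{cascade} as $\lambda_0$ varies. For $-12<k_0<0$ it has them in reverse time.
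\end{corollary}

The mechanism is the following. In a suitable coordinate $w$, the second slow equation reads $\dot w\approx\epsilon(\frac12\mu+\lambda w-\beta z^2)$. Small oscillations are damped for $w<0$ and amplified for $w>0$, and they let $w$ increase. Eventually the orbit meets the repelling slow manifold and makes a canard excursion, which for $\beta>0$ pushes $w$ back down. The squared size of the excursion is logarithmic in the distance to that manifold. This gives both the stretching in Theorem~\ref{horseshoe} and the logarithm in \eqref{limitmap}, which is a relative of the separatrix map \cite{Ch}.

\subsection{Overview}
Section~\ref{sec:normal} introduces $w$ and the scaling chart. Theorems~\ref{horseshoe}, \ref{limit} and \ref{cascade} are proved in Sections~\ref{sec:horseshoe}, \ref{sec:limit} and \ref{sec:cascade}, respectively. The latter two sections do not depend on Section~\ref{sec:horseshoe}. Section~\ref{sec:discussion} discusses what remains open. Throughout, $C$ and $c$ are positive constants that may change from line to line.

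\section{A normal form}\label{sec:normal}

\begin{lemma}\label{normal}
There is a smooth change of coordinates $w=y+a(\mu)x+\epsilon\Theta(x,y,z,\mu)$, with $a(0)=a_2$, such that
\begin{equation}\label{weq}
\dot w=\epsilon\,(\tfrac12\mu+g_1w-g_2z^2+\epsilon g_3),
\end{equation}
where the $g_i$ are smooth, $g_1(\mathbf 0)=\lambda$ and $g_2(\mathbf 0)=\beta$.
\end{lemma}

\begin{proof}
Let $a=G_z(0,0,0,0,\mu)/(1+\mu)$ and $\tilde y=y+ax$. Then $\dot{\tilde y}=\epsilon g(x,\tilde y,z,\mu)+\cO(\epsilon^2)$, where $g=\mu/2$ and $g_z=0$ at $x=\tilde y=z=0$.

Let $g_0(\tilde y,z,\mu)$ be the restriction of $g$ to $S$. Since $Z=x+z^2+zH|_{\epsilon=0}$ is a regular defining function of $S$, we have $g=g_0+\tilde gZ$ with $\tilde g$ smooth. The choice $\Theta=-\int_0^z\tilde g\,dz$ gives $\dot w=\epsilon g_0(w,z,\mu)+\cO(\epsilon^2)$, and Taylor's formula gives \eqref{weq}. Finally, $g_1(\mathbf 0)=a_1+a_2$ and $g_2(\mathbf 0)=g_x-\frac12g_{zz}=a_3+a_2a_4-a_2\lambda$.
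\end{proof}

\begin{proof}[Proof of Lemma~\ref{singular}]
Parametrize $\gamma_0(\mu)$ by $s=\operatorname{sign}(z)\sqrt{-x}=z+\cO(z^2)$ and write it as $w=\Gamma(s,\mu)$. Then $\Gamma$ is smooth, $\Gamma(0,\mu)=0$ and $\Gamma_s(0,\mu)=\mu$.

For $\mu=0$, the reduced flow moves along $\gamma_0$ with $s$-velocity $\frac12+\cO(s)$. Thus \eqref{weq} gives $\Gamma_s=(2+\cO(s))(g_1\Gamma-g_2z^2)$, and so $\Gamma(s,0)=-\frac23\beta s^3+\cO(s^4)$. Fast fibers preserve $(x,w)$, so the closing condition is
\[
0=\frac{\Gamma(h,\mu)-\Gamma(-h,\mu)}{2h}=\mu-\tfrac23\beta h^2+\cO(\mu h^2,h^4).
\]
The implicit function theorem finishes the proof.
\end{proof}

We use the blowup of \cite{SW}. In the chart $\bar\epsilon=1$ we have $\epsilon=r^2$ and $(x,w,z)=(r^2x_2,rw_2,rz_2)$. We divide the vector field by $r$ and \emph{drop the subscripts}:
\begin{equation}\label{scaled}
\begin{aligned}
x'&=w-(1+\mu)z+rF_2,\\
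w'&=\tfrac12\mu+rg_1w+r^2(g_3-g_2z^2),\\
z'&=x+z^2+rzH_2.
\end{aligned}
\end{equation}
Here $F_2$ and $H_2$ are combinations of $1,x,w^2,wz,z^2$ whose coefficients, like the $g_i$, are smooth functions of $(r^2x,rw,rz,r^2,\mu)$. For $r=\mu=w=0$,
\begin{equation}\label{F2H2}
F_2=(F_x-a_2)x+\tfrac12F_{zz}z^2+\text{const},\qquad H_2=a_5z^2+\text{const}.
\end{equation}
Both sections $\Sigma_\pm=\{z=0,\ \pm x>0\}$ are transverse to the flow.

Put $p=\frac12-x-z^2$ and $I=e^{2x}p$. Then
\begin{equation}\label{Ieq}
I'=-2e^{2x}\big[(x+z^2)(w-\mu z+rF_2)+rz^2H_2\big].
\end{equation}
For $r=\mu=w=0$, $I$ is the first integral used in \cite{KS}. The parabola $I=0$ is the strong canard, and $0<I<\frac12$ is an annulus of periodic orbits around the center $I=\frac12$. With $q=\log p$, the flow in this annulus is
\begin{equation}\label{toda}
q'=2z,\qquad z'=\tfrac12-e^q,
\end{equation}
with energy $E=z^2+e^q-\frac12q$ and $I=e^{1-2E}$. Let $T(E)$ be the period and $J(E)=\oint z^2dt$. Since $\oint z'dt=0$, we have $\oint x\,dt=-J$ and $\oint e^qdt=T/2$.

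\begin{lemma}\label{period}
We have $J'=T/2$ and, for every $j\ge0$,
\[
\frac{d^j}{dE^j}\big(T(E)-4\sqrt E\big)=\cO(E^{-j-1/2}\log E)\quad\text{as }E\to\infty.
\]
In particular, $J=(\frac43+o(1))E^{3/2}$.
\end{lemma}

\begin{proof}
See Appendix~\ref{app}.
\end{proof}

\section{Existence of horseshoes}\label{sec:horseshoe}

In this section we put
\[
\delta=\sqrt\mu,\qquad \eta=r/\delta,\qquad L=\log(1/\delta).
\]
The range in Theorem~\ref{horseshoe} is the range where $\delta$ and $\eta$ are both small. We assume no relation between them, and $o(1)$ refers to $(\delta,\eta)\to0$. The constants $R,h_1,K,I_1$ below are fixed in this order, before the bounds on $\delta$ and $\eta$.

We track orbits through the increments of $I$, as was done for a model with three time scales in \cite{KPK}. We then use the method of stretching along paths \cite{KY,PZ}.

\subsection{Analysis in the $\bar x=-1$-chart}

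We use a shifted version of this chart: $\varrho=\sqrt{2-x}$, $z_1=z/\varrho$ and $w_1=w/\varrho$. Let
\[
\cM=\{x\le1,\ |z_1|\le2,\ |w_1|\le\tfrac18,\ r\varrho\le2h_1\}.
\]
For small $h_1$, this set blows down into the interior of $\mathcal U$, and $g_2\ge\beta/2$ on it. In $\cM$, \eqref{scaled} gives
\[
\varrho'=\tfrac12(z_1-w_1)+\cO(\mu+h_1),\qquad z_1'=\varrho\big(z_1^2-1+\cO(\varrho^{-2}+h_1)\big),
\]
as well as $w'=\cO(\mu+h_1)$ and $\varrho w_1'=w'-w_1\varrho'$. For $R$ large and $h_1,\mu$ small, the following therefore holds in $\cM\cap\{\varrho\ge R\}$.
\begin{itemize}
\item[(A)] In the strip $|z_1|\le\frac12$ we have $z_1'\le-\varrho/2$. An orbit spends time at most $1$ there, and $\varrho$ changes by at most $1$ meanwhile.
\item[(B)] We have $\frac18\le\pm\varrho'\le2$ for $\pm z_1\ge\frac12$.
\item[(C)] We have $z_1'>0$ on $z_1=\pm2$, and $w_1w_1'>0$ on $\{|w_1|=\frac18,\ z_1\le-\frac12\}$.
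\end{itemize}

An \emph{ascent} is an orbit segment in $\cM\cap\{z\ge0\}$ starting on $\Sigma_+$. It \emph{escapes} if it reaches $z_1=2$. If it reaches $\Sigma_-$, its \emph{size} is the value of $\varrho$ there. It is \emph{small} if it reaches $\Sigma_-$ with size less than $L$. A \emph{turn} consists of an ascent to $\Sigma_-$ and the following \emph{descent} in $\cM$ to $\Sigma_+$. Note that
\begin{equation}\label{signs}
I>0\text{ on }\Sigma_-,\qquad I<0\text{ on }\cM\cap\{z_1=2\},\qquad |I|\le\delta^2\text{ on }\cM\cap\{\varrho\ge L/2\}.
\end{equation}

\begin{lemma}\label{half}
Fix $K\ge1$, and then $I_1>0$ small. Consider an orbit with initial values $|I|\le I_1$ and $w=w_0$, where $\delta/2\le|w_0|\le(K+1)\delta$. Suppose that it starts on $\Sigma_+$, on $\Sigma_-\cap\{\varrho\le L\}$, or on $\cM\cap\{z\le0,\varrho=L/2\}$. Stop it when it next meets $z=0$, $z_1=2$ or $\varrho=2L$.

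Then it stays in $\cM$, and in the last two cases it ends on $\Sigma_+$. If $\varrho_*$ is the maximum of $\varrho$ along it, the increments of $w$ and $I$ satisfy
\[
|\Delta w|\le C\delta^2\varrho_*^3,\qquad 3\le-\Delta I/w_0\le4,
\]
with $C$ independent of $I_1$.
\end{lemma}

\begin{proof}
While the orbit is in $\cM$ and $|w|\le(K+2)\delta$, we have
\[
|w'|\le C\delta^2\varrho^2,\qquad |I'|\le C\delta\varrho^4e^{-2\varrho^2}.
\]
By (A) and (B), the part of the orbit in $\varrho\ge R+1$ lasts at most $C\varrho_*$. Using $\varrho$ as the variable of integration outside the strip, we see that the part in $\varrho\ge R_1$ contributes at most $\delta/20$ to $\Delta I$, if $R_1$ is a large constant.

Now take $I_1$ small depending on $R_1$. An orbit starting on $\Sigma_+$ then stays close to the half of the parabola with $z\ge0$ until $\varrho=R_1$. In the other two cases the orbit starts in $\varrho>R_1+1$. By (A)--(C), it reaches $\varrho=R_1$ with $z<0$ and $|I|\le I_1+\delta$. It then stays close to the other half of the parabola until $\Sigma_+$.

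In all cases the total time is at most $C\varrho_*$. This gives the bound on $\Delta w$, which is $o(\delta)$ and so justifies the assumption on $w$. Finally, along either half of the parabola,
\[
\int2e^{2x}(x+z^2)\,dt=2\int_0^\infty e^{1-2z^2}dz=e\sqrt{\pi/2}=3.40\ldots
\]
Since $\mu+r=o(\delta)$, the bound on $\Delta I$ follows from \eqref{Ieq}.
\end{proof}

\begin{lemma}\label{large}
An ascent with initial values $|I|\le I_1$ and $|w|\le(K+1)\delta$ either escapes, reaches $r\varrho=2h_1$, or reaches $\Sigma_-$. If its size lies in $[L,h_1/r]$, the orbit continues in $\cM\cap\{z<0\}$ until $\varrho=L/2$ or $|w_1|=\frac18$, and this end point depends continuously on the initial point. If the size equals $h_1/r$, then $w<-(K+1)\delta$ at the end point.
\end{lemma}

\begin{proof}
The orbit follows the parabola to $\varrho=R+1$, and after that (A)--(C) apply. Until it reaches $z_1=-\frac12$, the elapsed time is at most $C\varrho$. Hence $|w|\le(K+1)\delta+C(\mu+h_1)\varrho\le\varrho/16$, which proves the first claim.

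In $z_1\le-\frac12$, $\varrho$ decreases and the orbit cannot leave through $z_1=-2$. It crosses both stopping faces transversally, so the end point is continuous.

Suppose the size is $h_1/r$. The whole segment then lasts at most $Ch_1/r$, so $\int r|g_1|\,dt\le\log2$ for small $h_1$. By (B), $\int z^2dt\ge c(h_1/r)^3$. Variation of constants in the equation for $w$ gives, at the end point,
\[
w\le2(K+1)\delta+\frac{C\mu h_1-c\beta h_1^3}{r}.
\]
Since $\beta>0$, this is less than $-(K+1)\delta$ for small $\delta$ and $\eta$.
\end{proof}

\subsection{Analysis in the $\bar\epsilon=1$-chart}

Put $Y=w/\delta$ and
\[
Q=\{\xi\in\Sigma_+:\ 0\le I\le\sqrt\delta,\ -K\le Y\le-1\}.
\]
For $\xi\in Q$, let $n(\xi)$ be the index of the first ascent of its orbit that is not small.

\begin{lemma}\label{passage}
For suitable $K$ and $I_1$, the function $n$ is finite on $Q$ and the following holds.
\begin{enumerate}
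\item The $n(\xi)$-th ascent starts with $|I|\le I_1$ and $\frac23\le Y\le K+\frac13$.
\item If this ascent has size exactly $L$, then the next ascent escapes.
\item There are integers $n_\pm$ with $n_+-n_--1\ge1/\delta$ such that $n\le n_-$ on $Q\cap\{Y=-1\}$ and $n\ge n_+$ on $Q\cap\{Y=-K\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We divide the orbit into three stages.

\emph{Entry.} While $I\le I_1$ and $-K-1\le Y\le-\frac12$, each half-turn increases $I$ by an amount between $\delta$ and $C\delta$, by Lemma~\ref{half}. The $j$-th half-turn thus ends with $I\ge j\delta$, and by \eqref{signs} all these ascents are small. On $\Sigma_-$ we have $\varrho^2\le C\log(1/I)$. The total change of $Y$ is therefore at most
\[
C\delta\sum_{j\le I_1/\delta+1}\log^{3/2}\frac1{j\delta}\le C\int_0^{2I_1}\log^{3/2}\frac1s\,ds\le\frac18
\]
for small $I_1$. So after at most $I_1/\delta+1$ half-turns we have $I=I_1+\cO(\delta)$ and $Y=-Y_0$, with $|Y_0+Y(\xi)|\le\frac18$.

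\emph{Interior.} On compact subsets of $0<I<\frac12$,
\[
I'=\delta\big(-2Ye^{2x}(x+z^2)+\cO(\delta+\eta)\big),\qquad Y'=\delta\big(\tfrac12+\cO(\eta)\big).
\]
By first order averaging \cite{SVM}, $(I,Y)$ stays $o(1)$-close, on bounded intervals of $\tau=\delta t$, to the solution of
\[
\frac{dI}{d\tau}=-Y\frac{A}{T},\qquad\frac{dY}{d\tau}=\frac12,\qquad A(I)=2\oint e^{2x}dz=4\iint e^{2x}dx\,dz>0.
\]
This system conserves $Y^2+\int_{I_1}^I(T/A)\,dI$. Since $A=\cO(\frac12-I)$ and $T$ is bounded below, the solution from $(I_1,-Y_0)$ stays away from $I=\frac12$. It returns transversally to $I=I_1$ at $\tau=4Y_0$, with $Y=Y_0$. The number of turns in this stage is
\[
\frac{\mathcal N(Y_0)+o(1)}{\delta},\qquad \mathcal N(Y_0)=\int_0^{4Y_0}\frac{d\tau}T.
\]

The number $c_0=\int_0^{1/4}(T/A)\,dI$ is finite by Lemma~\ref{period}, and $I\ge\frac14$ whenever $Y^2\le Y_0^2-c_0$. Hence $\mathcal N(Y_0)\le CY_0$ always, and $\mathcal N(Y_0)\ge c\sqrt{Y_0^2-c_0}$ for large $Y_0$, with constants independent of $I_1$. We fix $K$ so that the values of $\mathcal N$ on $Y_0\ge K-1$ exceed those on $Y_0\le2$ by at least $3$.

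\emph{Exit.} Now $Y>0$, and each half-turn decreases $I$ by an amount between $\delta$ and $C\delta$. As $I>0$ on $\Sigma_-$, an ascent that is not small occurs within $I_1/\delta+3$ half-turns, and it starts with $I\ge-C\delta$. The earlier crossings of $\Sigma_-$ have $\delta$-separated positive values of $I$, and the last of them has $\varrho<L$. As in the first stage, $Y$ changes by at most $\frac18+C\delta L^3$.

This proves (1). It also proves (3), because for small $I_1$ the first and third stages contribute fewer than $1/\delta$ turns.

In the situation of (2), we have $I\le\delta^2$ on $\Sigma_-$. Two further applications of Lemma~\ref{half} show that the next ascent is stopped with $I\le-\delta$. By \eqref{signs}, this can only happen on $z_1=2$.
\end{proof}

\subsection{Putting it all together}

For $n_-<j<n_+$, let $Q_j$ be the set of $\xi\in Q$ whose orbit makes $j-1$ turns of size at most $L$, followed by one turn of size in $[L,h_1/r]$ that ends in $Q$. Let $\Pi(\xi)$ be the end point of that turn.

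The durations are bounded, the crossings of $z=0$ are transverse and $\cM$ is closed. Hence $Q_j$ is compact and $\Pi$ is continuous on it. By Lemma~\ref{passage}(2), none of the first $j-1$ turns has size exactly $L$. Thus $n=j$ on $Q_j$, and the sets $Q_j$ are disjoint.

A \emph{crossing} is a path in $Q$ joining $\{Y=-1\}$ and $\{Y=-K\}$.

\begin{lemma}\label{stretch}
For $n_-<j<n_+$, every crossing has a subpath in $Q_j$ whose image under $\Pi$ is a crossing.
\end{lemma}

\begin{proof}
Let $\xi(s)$, $s\in[0,1]$, run from $Y=-1$ to $Y=-K$. The set $\{n\ge j\}$ is open, so by Lemma~\ref{passage}(3) there is a largest $s_0<1$ with $n(\xi(s_0))\le j-1$. For $s>s_0$ the first $j-1$ ascents are small. At $s_0$ they therefore have size at most $L$, and one of them has size exactly $L$. By Lemma~\ref{passage}(2), it is the last one, and the $j$-th ascent of $\xi(s_0)$ escapes.

The $j$-th ascent of $\xi(1)$ is small. Let $s_1>s_0$ be the first value at which the $j$-th ascent reaches $\Sigma_-$ with size at most $L$. Its size at $s_1$ is exactly $L$, and $n=j$ on $(s_0,s_1]$. By Lemma~\ref{passage}(1), Lemma~\ref{large} applies on this interval.

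Let $(s_2,s_1]\subset(s_0,s_1]$ be the maximal interval on which the $j$-th ascent reaches $\Sigma_-$ with size less than $h_1/r$. By continuity it also reaches $\Sigma_-$ at $s_2$, so $s_2>s_0$. By maximality its size at $s_2$ is $h_1/r$.

On $[s_2,s_1]$, consider the end points given by Lemma~\ref{large}. They form a path, with $w<-(K+1)\delta$ at $s_2$ and, by Lemma~\ref{half}, $w>0$ at $s_1$. Choose a subpath on which $w$ stays in $[-(K+1)\delta,-\delta/2]$ and runs from one end of this interval to the other. On it $|w_1|<\frac18$, so the end points lie on $\varrho=L/2$, where $|I|\le\delta^2$.

By Lemma~\ref{half}, these orbits continue to $\Sigma_+$ and arrive with $0<I<\sqrt\delta$, while $Y$ changes by $o(1)$. A further subpath is therefore mapped to a crossing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{horseshoe}]
(1) Let $\Lambda_0$ be the compact set of points $\xi_0$ that belong to a sequence $(\xi_i)_{i\in\mathbb Z}$ in $\bigcup_jQ_j$ with $\xi_{i+1}=\Pi(\xi_i)$. The $\xi_i$ are exactly the end points of the turns of size at least $L$ on the orbit of $\xi_0$. So $\Pi$ is a homeomorphism of $\Lambda_0$, and it is the first return map to this set.

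By Lemma~\ref{stretch} and induction, every finite word over $\{n_-+1,\dots,n_+-1\}$ occurs as an itinerary. By compactness, so does every two-sided sequence. We let $\Lambda_{\epsilon,\mu}$ be the union of the orbits through $\Lambda_0$, blown down.

(2) The return map to $\Sigma_+$ has positive topological entropy on the compact set in which these orbits meet $\Sigma_+$. By Katok's theorem \cite{Ka,KM}, a $C^2$ surface diffeomorphism with positive entropy on a compact invariant set has a hyperbolic horseshoe in every neighborhood of that set.

(3) Take $h_1$ so small that Lemma~\ref{singular} holds and $\overline\mu_0$ is increasing on $(0,h_1]$. Fix $\mu=\overline\mu_0(h)$. Then $L$ is fixed, so the small turns shrink to the origin as $\epsilon\to0$. Every other turn starts with $w>0$ and ends with $w<0$. Since $w'\ge\mu/2-Cr\varrho$ in $\cM$, its size satisfies $r\varrho\ge c\mu$.

Take any sequence of such turns with $\epsilon\to0$, and return to the unscaled variables. In the slow time, their durations are bounded and $(x,w)$ is uniformly Lipschitz. Along a subsequence, $(x,w)$ converges uniformly and the rescaled sizes $r\varrho$ converge to some $h'\in(0,h_1]$.

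For $x<0$, the only equilibria of the layer problem in $\frac12\le z/\sqrt{-x}\le2$ are those of $S_r$. An orbit in this region at a fixed distance from $S_r$ leaves the region in slow time $\cO(\epsilon)$. Likewise, an orbit in $-2\le z/\sqrt{-x}\le\frac12$ reaches any given neighborhood of $S_a$ in slow time $\cO(\epsilon)$ and stays there. By (A) and (B), the limit thus consists of a reduced orbit on $S_r$ leaving the origin, one fast jump at $x=-h'^2$, and a reduced orbit on $S_a$ returning to the origin.

Both reduced orbits satisfy $|w|\le\sqrt{-x}/8$, so neither is tangent to the weak direction $w=z$. Both therefore lie in $\gamma_0(\mu)$. Lemma~\ref{singular} gives $\overline\mu_0(h')=\mu$, so $h'=h$ and the limit is $\Gamma_{0,h}$.
\end{proof}

\section{Existence of a limiting return map}\label{sec:limit}

The orbits in Theorem~\ref{limit} pass the slow manifolds at a distance of roughly $r^2$, which is much smaller than the perturbation $r$ in \eqref{scaled}. We therefore measure distances from exact invariant manifolds, and on a logarithmic scale. In terms of $p$,
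\begin{equation}\label{peq}
z'=\tfrac12-p+rzH_2,\qquad p'=2zp-w+\mu z-r(F_2+2z^2H_2).
\end{equation}

\subsection{The slow manifolds}

\begin{lemma}\label{slow}
For any prescribed finite order of smoothness, \eqref{scaled} has locally invariant graphs $p=p_\pm(w,z,r,\mu)$, defined for $|w|,r,|\mu|\le c$ and $-1\le\pm z\le c/r$. Their derivatives up to that order are bounded by polynomials in $|z|$, and $p_\pm(0,z,0,0)=0$. The splitting $d(w,r,\mu)=(p_--p_+)|_{z=0}$ satisfies $\partial_wd(\mathbf 0)=-\sqrt{2\pi}$.
\end{lemma}

\begin{proof}
The construction is that of \cite{SW}. We treat $p_+$; the case of $p_-$ is the same in reverse time. In the chart $\bar z=1$, with $(r_3,x_3,w_3,\epsilon_3)=(rz,x/z^2,w/z,z^{-2})$, the desingularized system is smooth and reads
\begin{align*}
\dot r_3&=r_3Z,&\dot x_3&=\epsilon_3(w_3-1-\mu+\cO(r_3))-2x_3Z,\\
\dot\epsilon_3&=-2\epsilon_3Z,&\dot w_3&=\epsilon_3(\tfrac12\mu+\cO(r_3))-w_3Z,
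\end{align*}
with $Z=1+x_3+\cO(r_3)$ and $\dot\mu=0$. At $x_3=-1$, $r_3=w_3=\epsilon_3=\mu=0$, the only nonzero eigenvalue is $2$, with eigenvector along the $x_3$-axis. So there is a center manifold $x_3=m(r_3,w_3,\epsilon_3,\mu)$.

This manifold contains every forward orbit that stays near the equilibrium, and in particular the tail of the parabola. The formula $x=z^2m(rz,w/z,z^{-2},\mu)$ gives $p_+$ and its bounds for large $z$. We extend it to $z\ge-1$ by the flow. It remains a graph because, for $r=\mu=0$, $w$ is conserved and $z'=\frac12$ on the parabola.

By \eqref{peq}, $\phi_\pm=\partial_wp_\pm(0,z,0,0)$ solves $d\phi/dz=4z\phi-2$. Polynomial growth forces $\phi_\pm=2e^{2z^2}\int_z^{\pm\infty}e^{-2s^2}ds$, so $\phi_\pm(0)=\pm\sqrt{\pi/2}$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{limit}}

Put $\omega=-\partial_rd(\mathbf 0)/\partial_wd(\mathbf 0)$ and
\[
\sigma=\tfrac23\sqrt\pi\,\beta\epsilon\sqrt\ell,\qquad E_0=-\tfrac12\log\sigma,\qquad
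\mu_*=2\epsilon\Big(\beta\frac{J(E_0)}{T(E_0)}-\lambda\omega-g_3(\mathbf 0)\Big).
\]
Then $E_0=(\frac12+o(1))\ell$, and Lemma~\ref{period} gives the stated asymptotics of $\mu_*$. On $\Sigma_+$, near $p=w=0$, we use the coordinates
\[
u=(p-p_-)/\sigma,\qquad v=(p-p_+)/\sigma,\qquad\text{so that}\quad\sigma(v-u)=d(w,r,\mu).
\]
We write $\cO_*(r^a)$ for a quantity that, together with its derivatives up to order $k$ in $(u,v,B)$, is $\cO(r^{a-\alpha})$ on a compact neighborhood of $\Omega$ for every $\alpha>0$. By \eqref{window} and Lemma~\ref{slow}, the initial value of $w$ is $\omega r+\cO_*(r^2)$.

\emph{Step 1: logarithmic variables.} Put $w=rW$, $\mu=r^2\nu$ and $q=\log(p-p_\pm)$. The function
\[
(p-p_\pm)'=p'-z'\partial_zp_\pm-w'\partial_wp_\pm
\]
vanishes on $p=p_\pm$. By \eqref{peq}, its derivative with respect to $p$ is $2z+\partial_zp_\pm$ plus a multiple of $r$. Moreover, $p_\pm$ and $\partial_zp_\pm$ vanish for $w=r=\mu=0$. Consequently,
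\begin{equation}\label{logsystem}
\begin{gathered}
q'=2z+re_1,\qquad z'=\tfrac12-e^q+re_2,\\
W'=r\big(\tfrac12\nu+\lambda W+g_3(\mathbf 0)-\beta z^2+re_3\big).
\end{gathered}
\end{equation}
In the region $e^q+z^2+|W|+|\nu|\le\ell^2$, $\pm z\ge-1$, the $e_i$ and their derivatives in $(q,z,W,\nu)$ up to order $k+1$ are bounded by powers of $\ell$.

\emph{Step 2: comparison with \eqref{toda}.} The solution of \eqref{toda} through $(q,z)=(\log(\sigma v),0)$ has energy
\[
E=E_0-\tfrac12\log v+\sigma v
\]
and period $T=T(E)\le C\sqrt\ell$. It satisfies $z^2+e^q\le C\ell$. We follow the true orbit using $p_+$ for $t\le T/2$ and $p_-$ afterwards.

In a tube of radius $1$ around the unperturbed solution, the Jacobian of \eqref{toda} has norm at most $2+e^{q(t)+1}$. As $\oint e^qdt=T/2$, its integral over a time $T+1$ is at most $C\sqrt\ell$. Gronwall's inequality therefore loses only a factor $e^{C\sqrt\ell}=r^{-o(1)}$.

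The same is true for the variational equations up to order $k+1$. They all have the same homogeneous part, and their inhomogeneities are polynomials in lower order derivatives with coefficients bounded by powers of $\ell$. At $t=T/2$ we have $e^q\ge\frac12$, so the switch from $p_+$ to $p_-$ changes $q$ by $\cO_*(r)$.

It follows that $(q,z)$ differs from the unperturbed solution by $\cO_*(r)$ throughout, and that $W=\omega+\cO_*(r)$. The unperturbed crossings of $z=0$ have $|z'|\ge\frac14$. So the first return to $\Sigma_+$ occurs at time $T+\cO_*(r)$. Denoting the values there by bars, we obtain from \eqref{logsystem}
\begin{equation}\label{return}
\bar u=v+\cO_*(r),\qquad\bar w-w=\Phi+\cO_*(r^3),
\end{equation}
where, by the definition of $\mu_*$,
\[
\Phi=\beta\epsilon\Big(\frac{J(E_0)}{T(E_0)}T(E)-J(E)\Big)+\tfrac16\beta\epsilon B\,T(E).
\]

\emph{Step 3: the limit.} The bracket in $\Phi$ vanishes at $E=E_0$. For bounded $E-E_0$, Lemma~\ref{period} shows that its first derivative is $(-\frac43+o(1))\sqrt{E_0}$ and that its higher derivatives are $\cO(E_0^{-1/2})$. Hence, in $C^k$,
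\[
\Phi=\tfrac23\beta\epsilon\sqrt{E_0}\,(\log v+B+o(1))=\frac{\sigma}{\sqrt{2\pi}}(\log v+B+o(1)).
\]
On the other hand,
\[
\sigma(\bar v-\bar u)-\sigma(v-u)=d(\bar w,r,\mu)-d(w,r,\mu)=-\sqrt{2\pi}\,(1+\cO_*(r))(\bar w-w).
\]
With \eqref{return}, this gives $\bar v=2v-u-\log v-B+o(1)$ in $C^k$.

Finally, replace the coordinate $v$ by $v+\chi\cdot(\bar u-v)$, where $\chi$ is a fixed cut-off function equal to $1$ near $\Omega$. This change tends to the identity in $C^k$, and it makes the first component of the map exactly $v$.

\emph{Step 4: dissipation.} By \eqref{F2H2}, the divergence of \eqref{scaled} along the orbit is $2z+r(3a_5z^2+\text{const})+\cO_*(r^2)$. We have $\bar x-x=\cO_*(r^2)$ and $\int x\,dt=-J+\cO_*(r)$. Integrating the equation for $x$ thus gives
\[
\int z\,dt=\int(w+rF_2)\,dt+\cO_*(r^2)=r\big((a_2-a_4)J+\cO(T)\big).
\]
So the integral of the divergence over one turn is $r(\kappa J+\cO(T))$. Since $J=(\frac{\sqrt2}3+o(1))\ell^{3/2}$, Liouville's formula gives \eqref{dissipation}. \qed

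\begin{remark}
Suppose that the system is analytic and $\lambda\ne0$. The orbit through the fixed point in Theorem~\ref{cascade}(1) meets $z=0$, in the coordinates of \cite[Section 3]{Kr}, at $\epsilon_1\asymp1/\ell$ with $r_1,y_1,\mu=\cO(\epsilon^{1/3})$. This lies in the region where the cycles of \cite[Section 3.3]{Kr} are obtained as the locally unique solutions of an implicit function problem. The branch that doubles is therefore the dud canard itself.
\end{remark}

\section{Existence of cascades and strange attractors}\label{sec:cascade}

The substitution $(y,z,t)\mapsto(-y,-z,-t)$ preserves the form \eqref{fast}, keeps $\beta$ and reverses the sign of $\kappa$. We may therefore assume that $\kappa<0$. By \eqref{dissipation}, the product of the multipliers of every periodic orbit in $\Omega$ then lies in $(0,1)$.

We identify orbits of $P_B$ with sequences satisfying $u_{j+1}=\Psi(u_{j-1},u_j,B)$. In the limit $\epsilon\to0$, this recurrence becomes
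\begin{equation}\label{recurrence}
u_{j+1}+u_{j-1}=f_B(u_j).
\end{equation}

\subsection{The cascade}

The fixed point $(e^{-B},e^{-B})$ of $\cL_B$ has trace $2-e^B\ne2$. It thus continues to a fixed point $(u_*,u_*)$ of $P_B$, at which
\[
1-\operatorname{tr}+\det=e^B+o(1),\qquad1+\operatorname{tr}+\det=4-e^B+o(1)
\]
in $C^1([0,3])$. Since $0<\det<1$, this proves Theorem~\ref{cascade}(1).

For part (2) we use an index count of the kind introduced in \cite{YA,Fr}. It requires a set of periodic orbits that no branch can leave. We obtain one from the twist property, as in \cite{An}.

Let $\mathcal A_B$ be the set of points whose full orbit has $u_j\in[e^{-13},5]$ for all $j$ and \emph{alternates}. By this we mean that the entries of one parity (the high ones) are $\ge u_*$ and the others (the low ones) are $\le u_*$.

\begin{lemma}\label{alternate}
For $0<\epsilon\ll1$ and $B\in[0,3]$, the following holds.
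\begin{enumerate}
\item Orbits in $\mathcal A_B$ have $e^{-12}\le u_j\le4$. Apart from the fixed point, they have $u_j\ne u_*$ for all $j$.
\item $\mathcal A_0$ consists of the fixed point.
\item Every periodic orbit in $\mathcal A_3$ is a saddle.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A high entry has $f_B(u_j)\le2u_*+o(1)<3$, so $u_j\le4$. A low entry then has $f_B(u_j)<9$, so $u_j\ge e^{-12}$.

Suppose that $u_j=u_*$. Since $\Psi_u<0$, the numbers $u_{j\pm1}-u_*$ either have opposite signs or both vanish. Alternation forces the latter, so the orbit is the fixed point.

(2) For $B=0$ we have $u_*=1+o(1)$, so $\Psi_v>0$ for $v\ge u_*$. Hence $u_{j-1}\le u_*\le u_j$ implies $u_{j+1}\ge u_*$, with equality only at the fixed point. Alternation forces equality.

(3) Let $B=3$. At low entries, $|\Psi_v|\ge e^3-2-o(1)\ge18$. Every entry has $f_3(u_j)\ge-o(1)$, whereas $f_3\le-1$ on $[\frac13,1]$. So $u_j\notin[\frac13,1]$, and $|\Psi_v|\ge1-o(1)$ at high entries.

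Let $(\zeta_j)$ solve the linearized recurrence, with $|\zeta_j|\ge\frac12|\zeta_{j-1}|$ at a low index $j$. Since $\Psi_u=-1+o(1)$, we get $|\zeta_{j+1}|\ge15|\zeta_j|$ and then $|\zeta_{j+2}|\ge\frac12|\zeta_{j+1}|$. By induction the solution grows exponentially. One multiplier thus has modulus greater than $1$, and the other has modulus less than $1$.
\end{proof}

\begin{lemma}\label{halving}
Suppose that pairs $(B_i,\xi_i)$ of minimal period $2^j$ converge to a pair $(B,\xi)$ of minimal period $2^m<2^j$, with $\xi\in\mathcal A_B$. Then $m=j-1$, and $\xi$ has a multiplier $-1$.
\end{lemma}

\begin{proof}
The map $P_{B_i}^{2^{j-1}}$ exchanges $\xi_i$ with a different point, which also tends to $\xi$. Normalizing their difference and passing to the limit, we find that $DP_B^{2^{j-1}}(\xi)$ has the eigenvalue $-1$. So some multiplier $\zeta$ of $\xi$ satisfies $\zeta^{2^{j-1-m}}=-1$. The product of the multipliers is not $1$, so $\zeta$ is real. Hence $\zeta=-1$ and $m=j-1$.
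\end{proof}

\begin{proof}[Proof of Theorem~\ref{cascade}(2)]
Fix $\epsilon$ as in Lemma~\ref{alternate}; it does not depend on $n$. Consider the compact set
\[
\mathcal F_n=\{(B,\xi):B\in[0,3],\ \xi\in\mathcal A_B,\ P_B^{2^n}(\xi)=\xi\}.
\]

We claim that $\mathcal F_n$ is open in the set of all solutions of $P_B^{2^n}(\xi)=\xi$ with $B\in[0,3]$. Away from the branch of fixed points, this follows from Lemma~\ref{alternate}(1). Consider solutions that converge to the branch without lying on it. They are eventually not fixed points, since $1$ is not a multiplier. By Lemma~\ref{halving} they eventually have period $2$, and $-1$ is a multiplier of the limit. Their normalized displacements from the branch accumulate on $\ker(DP_B^2-\mathrm{Id})$, which is spanned by $(1,-1)$. So they eventually alternate, and the claim follows.

Let $\mathcal C_n$ be the component of $\mathcal F_n$ containing the branch. By Lemma~\ref{alternate}(3), the slice of $\mathcal F_n$ at $B=3$ is finite. In a compact metric space, a component is the intersection of the open and closed sets containing it. So some open and closed set $\mathcal C\subset\mathcal F_n$ contains $\mathcal C_n$ and has the same slice at $B=3$.

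By the claim and the homotopy invariance of the fixed point index \cite{Do}, the total index of $P_B^{2^n}$ on the slice of $\mathcal C$ does not depend on $B$. At $B=0$ the slice is a single sink, so the index is $1$. At $B=3$ the slice consists of saddles. A saddle has index $-1$ if the eigenvalues of $DP_B^{2^n}$ are positive, and $+1$ if they are negative. Hence $\mathcal C_n$ contains a point where these eigenvalues are negative. Its minimal period is $2^n$, since otherwise they would be squares of real numbers.

The points of minimal period $2^n$ form a proper open subset of the continuum $\mathcal C_n$. Let $\mathcal V$ be its component through the point just found. By the boundary bumping theorem, $\overline{\mathcal V}$ contains a point of smaller period. By Lemma~\ref{halving}, this is a doubling point of period $2^{n-1}$, and $\operatorname{tr}DP_B^{2^n}>0$ there.

The trace therefore vanishes somewhere on $\mathcal V$. At such a point the multipliers are $\pm i\sqrt{\det}$, so it is a sink. The last assertion of (2) follows from Lemma~\ref{halving}.
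\end{proof}

\subsection{A homoclinic tangency}

Large solutions of \eqref{recurrence} resemble a bouncing ball: long concave arcs are separated by single entries very close to $0$. We concatenate such arcs, in the spirit of the anti-integrable limit \cite{AA}. In this subsection $B\in[1,2]$, and derivatives include those with respect to $B$.

\begin{lemma}\label{arc}
For large $m$ and $a,b\in[0,1]$, \eqref{recurrence} has a solution $u_0=a,u_1,\dots,u_m=b$ with positive interior entries, which depends smoothly on $(a,b,B)$ and is a nondegenerate solution of this boundary value problem. It has $u_1=U_m(a,b)$ and $u_{m-1}=U_m(b,a)$, where $U_m\ge m$ and the derivatives of $U_m$ of orders $1,2,3$ are $\cO(m)$.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the inverse of $u\mapsto(2u_j-u_{j-1}-u_{j+1})_{0<j<m}$ with zero boundary values. It preserves order, and it maps the constant $1$ to $\theta_j=\frac12j(m-j)$. The problem reads
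\[
u_j=a+(b-a)j/m+\mathcal G(\log u+B)_j.
\]
On the box $\log m\le u_j/\theta_j\le3\log m$, we have $\log m\le\log u_j+B\le3\log m-1$ for large $m$. So the right hand side maps the box into itself.

In the norm $\max_j|u_j|/\theta_j$, its derivative with respect to $u$ is at most $1/\log m$, and its other derivatives of orders $1,2,3$ are bounded uniformly in $m$. The lemma follows from the contraction principle, the symmetry $j\mapsto m-j$ and $\theta_1=(m-1)/2$.
\end{proof}

\begin{lemma}\label{tangency}
For all large $m$, the map $\cL_B^m$ has a saddle fixed point with a quadratic homoclinic tangency, which unfolds generically at a value of $B$ tending to $1+\log2$ as $m\to\infty$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the inverse of $f_B|_{(0,1/2)}$. It satisfies $\varphi(s)=e^{-s-B+2\varphi(s)}$, so $\varphi$ and its derivatives are $\cO(e^{-s})$ as $s\to\infty$. Join values $b_i$ and $b_{i+1}$ by the arcs of Lemma~\ref{arc}, of lengths $m_i\in\{m-2,m\}$. The result solves \eqref{recurrence} at $b_i$ if
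\begin{equation}\label{bounce}
b_i=\varphi\big(U_{m_{i-1}}(b_i,b_{i-1})+U_{m_i}(b_i,b_{i+1})\big).
\end{equation}
The right hand side is positive and has $C^3$-norm $\cO(m^3e^{-m})$. In particular, it is a strong contraction in the supremum norm.

For $m_i\equiv m$ there is a constant solution $b_*$, which gives an $m$-periodic orbit. If this orbit had a multiplier of modulus $1$, the linearized recurrence would have a nonzero bounded solution. By contraction, that solution vanishes at the entries $b_*$, and by nondegeneracy of the arcs it vanishes everywhere. Since $\cL_B$ preserves area, the orbit is a saddle.

Next, prescribe the entry $s\in[\frac14,1]$ just before $b_0$, and take $m_i=m$ for $i\ge1$. We solve \eqref{bounce} for $i\ge1$ together with $b_0=\varphi(s+U_{m_0}(b_0,b_1))$. The contraction principle gives $b_0=\psi_{m_0}(s,B)$, with $\|\psi_{m_0}\|_{C^3}\to0$ as $m\to\infty$. It also gives
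\[
\sup_{i>n}|b_i-b_*|\le\tfrac12\sup_{i\ge n}|b_i-b_*|\qquad(n\ge1),
\]
so this forward orbit converges to the saddle. Since \eqref{recurrence} is reversible, the same construction works backward.

Put $u_1=s$. Place the entries $b_i$ at the times $2,m,2m,\dots$ for the forward orbit, and at $0,-m,-2m,\dots$ for the backward orbit. In the $(u_1,u_2)$-plane we obtain the curves
\[
u_2=\psi_{m-2}(s,B)\qquad\text{and}\qquad u_2=f_B(s)-\psi_m(s,B).
\]
They lie in the stable and the unstable manifold, respectively, of the same fixed point of $\cL_B^m$. Their vertical distance tends to $f_B(s)$ in $C^3$. This function has a nondegenerate minimum at $s=\frac12$ with value $1+\log2-B$, and the lemma follows.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{cascade}}

We use the following known results. Suppose that a $C^\infty$ one-parameter family of surface diffeomorphisms generically unfolds a quadratic homoclinic tangency of a periodic saddle, whose multipliers satisfy $|\zeta_s\zeta_u|<1$.
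\begin{itemize}
\item Arbitrarily near the tangency parameter there are intervals in which a residual set of parameters gives infinitely many sinks \cite{Ne,Ro,PT}.
\item Suppose also that the saddle has parameter-dependent linearizing coordinates of sufficiently high finite smoothness. Then every neighborhood of the tangency parameter contains a set of positive measure with H\'enon-like strange attractors \cite{MV}. These are compact invariant sets that attract an open set and contain a dense orbit with a positive Lyapunov exponent.
\end{itemize}
Both results involve only a neighborhood of the closure of the orbit of tangency.

Fix a large $m$, and let $\Omega$ contain such a neighborhood for the tangency of Lemma~\ref{tangency}. Compact pieces of invariant manifolds depend continuously in $C^3$ on the family. So by Theorem~\ref{limit}, a generically unfolding quadratic tangency persists for $P_B$ when $\epsilon$ is small. In the original coordinates, $P_B$ is a $C^\infty$ family.

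By \eqref{dissipation}, $0<\zeta_s\zeta_u<1$. The ratio $\log|\zeta_s|/\log|\zeta_u|$ thus tends to $-1$ as $\epsilon\to0$ but never equals $-1$. This excludes all resonances up to any prescribed order when $\epsilon$ is small, and Sternberg's theorem provides the linearizing coordinates. Both results therefore apply. Since $m$ can be arbitrarily large, a diagonal choice gives $B_T(\epsilon)\to1+\log2$. \qed

\begin{proof}[Proof of Corollary~\ref{koper}]
Put $K=-k_0$, $Y_0=(2-\lambda_0)/K$, $\tilde\epsilon=K\epsilon_1$ and
\[
x=3K(Y-Y_0),\qquad\tilde y=3(Z+1-2Y_0),\qquad z=3(1-X).
\]
In the fast time, the model becomes
\[
\dot x=\tilde\epsilon\Big(\tilde y-z-\frac{2x}K\Big),\qquad
\dot{\tilde y}=\tilde\epsilon\Big(\tilde\mu+\frac{\epsilon_2}{K^2}x-\frac{\epsilon_2}K\tilde y\Big),\qquad
\dot z=x+z^2-\frac{z^3}9,
\]
with $\tilde\mu=3\epsilon_2(\lambda_0-k_0-2)/K^2$. The substitution $y=(1+\mu)\tilde y$, $\tilde\epsilon=(1+\mu)\epsilon$, $\tilde\mu=\frac12\mu(1+\mu)^{-2}$ gives \eqref{fast}. From \eqref{coeff} we read off $\beta=\epsilon_2/K^2>0$ and $\kappa=4/K-\frac13$.
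\end{proof}

\section{Discussion}\label{sec:discussion}

For $\beta>0$, the dud canard grows at a regular rate, but it is surrounded by chaos. In particular, a single singular cycle $\Gamma_{0,h}$ is the limit of horseshoes whose number of symbols tends to infinity as $h\to0$.

The sign of $\beta$ is essential to the mechanism. For $\beta<0$, the proof of Theorem~\ref{limit}, with $|\beta|$ in the definition of $\sigma$, gives the recurrence $u_{j+1}-2u_j+u_{j-1}=\log u_j+B$. By the maximum principle, its only solution in a compact subset of $(0,\infty)$ is the constant one. In the normal form of \cite{Gu,GM}, with coefficients $a,b,c$, we find $\beta=-(a^2+ac+b)$ and $\kappa=-2a$. The expression $a^2+ac+b$ already appears in \cite{GM}, where its zeros approximately locate canard explosions and the ends of the computed period-doubling curve.

Theorem~\ref{limit} also accounts for the conservative behavior observed in \cite{Za}. Any finite sequence of nondegenerate doublings of $\cL_B$ persists for small $\epsilon$. By \eqref{window}, the ratios of the gaps between them converge to those of the area-preserving family $\cL_B$, whatever the underlying model. We have not proved that the ratios for $\cL_B$ converge to the conservative Feigenbaum constant. This is now a question about one explicit map.

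Two further questions remain. We have not described the whole nonwandering set near the folded saddle-node. Nor have we addressed the Shilnikov orbits computed in \cite{GL}, whose existence is the other problem raised in \cite{Kr}. Our results show that such orbits are not needed for chaos at this bifurcation.

\appendix
\section{Proof of Lemma~\ref{period}}\label{app}

Let $V(q)=e^q-\frac12q$, let $V_0$ be its minimum, and let $q_-(s)<q_+(s)$ be the solutions of $V(q)=s$ for $s>V_0$. Put $D=q_+'-q_-'$. From \eqref{toda},
\[
T(E)=\int_{V_0}^E\frac{D(s)}{\sqrt{E-s}}\,ds,\qquad J(E)=\int_{V_0}^ED(s)\sqrt{E-s}\,ds,
\]
so $J'=T/2$.

We have $q_\pm'=1/(e^{q_\pm}-\frac12)$, where $e^{q_+}\sim s$ and $e^{q_-}=\cO(e^{-2s})$ as $s\to\infty$. Hence $D=2+D_1$, where $D_1$ is integrable near $V_0$. Repeated differentiation gives $D_1^{(j)}(s)=\cO(s^{-1-j})$. The constant $2$ contributes $4\sqrt{E-V_0}$ to $T$, which differs from $4\sqrt E$ within the stated bounds.

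To estimate the contribution of $D_1$ near a large value $E_1$, take a smooth cut-off $\chi(s/E_1)$ that equals $1$ for $s\le E_1/3$ and $0$ for $s\ge2E_1/3$. In the integral containing $\chi D_1$, we differentiate the kernel $j$ times and obtain $\cO(E_1^{-j-1/2}\log E_1)$ at $E=E_1$. In the integral containing $(1-\chi)D_1$, we substitute $s=E-t$ and differentiate $(1-\chi)D_1$ instead. This gives $\cO(E_1^{-j-1/2})$ and completes the proof. \qed

\end{document}
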